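\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\s}{{\rm S}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\y}{\langle y\rangle}
\newcommand{\Lap}{\Delta}
\newcommand{\AH}{{\mathbb A}}
\newcommand{\bs}{{\bf s}}

\begin{document}

\title{Exact growth and stability of heat flow\\ on asymptotic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McOwen and Topalov proved that the heat flow on $\R^d$ is an analytic semigroup of at most polynomial growth on $L^p$-based spaces of functions with an asymptotic expansion of order $N$ at spatial infinity. We show that for $d\ge2$ its norm has the exact order $t^{(N+d/p)/2}$, with an extra factor $(\log t)^{1/p}$ precisely when $N+d/p$ is an even integer. This holds for all $1\le p\le\infty$ and every order of smoothness of the remainder. We also give necessary and sufficient conditions on the regularity of the asymptotic coefficients for the flow to preserve the space, and we find the growth rates of individual solutions. As an application, we answer the question of McOwen and Topalov on the stability of the equilibria of a semilinear heat equation.
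\end{abstract}

\section{Introduction}\label{sec:intro}

Let $d\ge2$, and let $u$ solve the heat equation
\[
\left\{
\begin{array}{l}
u_t=\Lap u\quad\hbox{for $t>0$, $x\in\R^d$,}\\
u|_{t=0}=v.
\end{array}
\right.
\]
In the class $\Sz'$ of tempered distributions we have $u(t)=S(t)v$, where
\begin{equation}\label{eq:Gaussian}
S(z)v:=G_z*v,\qquad G_z(x):=(4\pi z)^{-d/2}e^{-|x|^2/4z},\qquad {\rm Re}\,z>0.
\end{equation}
Write $r=|x|$ and $\theta=x/|x|\in\s^{d-1}$. McOwen and Topalov \cite{MT} showed that an expansion
\begin{equation}\label{eq:expansion}
v(x)=b_0(\theta)+\frac{b_1(\theta)}{r}+\cdots+\frac{b_N(\theta)}{r^N}+o\Big(\frac1{r^N}\Big)\quad\hbox{as $r\to\infty$}
\end{equation}
with sufficiently regular coefficients and remainder persists under the flow, and that the associated norm grows at most like a power of $t$. In this paper we determine exactly how regular the coefficients must be and how fast the norm grows.

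We begin with the function spaces. They are those of \cite{MTgroups,MT}, except that the regularity of the coefficients is left free and $p=\infty$ is allowed. Throughout, $1\le p\le\infty$, $m,N\in\Z_{\ge0}$, and
\[
\sigma:=N+d/p,\qquad N^*:=[\sigma],
\]
where $[\cdot]$ is the integer part. We put $\x:=\sqrt{1+|x|^2}$ and fix a smooth function $\chi=\chi(r)$ that vanishes for $r\le1$ and equals $1$ for $r\ge2$. Functions are complex valued, except in the nonlinear problem. The relation $A\asymp B$ means that $A/B$ lies between two positive constants.

\medskip
\noindent{\em Definition of $H^{m,p}_N$.}
This is the completion of $C_c^\infty(\R^d)$ with respect to
\[
\|f\|_{H^{m,p}_N}:=\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{L^p_N},\qquad \|f\|_{L^p_N}:=\|\x^Nf\|_{L^p}.
\]
We omit the index $N$ when it is zero. For $p=\infty$ the space consists of the $C^m$-functions whose derivatives of order at most $m$ are $o(r^{-N})$. Accordingly, $H^{s,p}(\s^{d-1})$ is the usual Sobolev space for $p<\infty$ and is $C^s(\s^{d-1})$ for $p=\infty$.

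\medskip
\noindent{\em Definition of $\AH^{m,p}_{n,N}(\bs)$.}
Take an integer $0\le n\le N^*$ and a sequence $\bs=(s_n,\dots,s_{N^*})$ of nonnegative integers. The space $\AH=\AH^{m,p}_{n,N}(\bs)$ consists of the functions
\begin{equation}\label{eq:v}
v=\chi\sum_{k=n}^{N^*}h_k+f,\qquad h_k:=\frac{b_k(\theta)}{r^k},\quad b_k\in H^{s_k,p}(\s^{d-1}),\quad f\in H^{m,p}_N .
\end{equation}
The {\em coefficients} $b_k$ and the {\em remainder} $f$ are determined by $v$ (Lemma \ref{le:aux}(d)), and
\[
\|v\|_\AH:=\sum_{k=n}^{N^*}\|b_k\|_{H^{s_k,p}}+\|f\|_{H^{m,p}_N}.
\]
We set $b_k:=0$ for $k<n$. The {\em standard} sequence $s_k=m+1+N^*-k$ gives the space $\AH^{m,p}_{n,N}$ of \cite{MT}, which is written $\AH^{m,p}_N$ when $n=0$.

\medskip
\noindent{\em Definition of admissibility.}
We call $\bs$ {\em admissible} if
\begin{enumerate}
\item[(A1)] $s_k\ge s_{k+2}+2$ for $n\le k\le N^*-2$;
\item[(A2)] $s_k\ge m$ for $n\le k\le N^*$;
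\item[(A3)] $s_k\ge\sigma-k$ for $n\le k\le N^*$, with equality permitted only if $p=\infty$, or if $2\le p<\infty$, $m=0$ and $s_k$ is odd.
\end{enumerate}
The standard sequence is always admissible.

\medskip

The main result of \cite{MT}, Theorem 1.1 there, assumes $1<p<\infty$ and $m>d/p$. It asserts that $S(t)$ is an analytic semigroup of angle $\pi/2$ on $\AH^{m,p}_N$, that the domain of its generator contains $\AH^{m+2,p}_N$, and that
\begin{equation}\label{eq:old}
\|S(t)\|_{\mathcal L(\AH^{m,p}_N)}\le C(1+t)^\mu,\qquad\mu=(N+N^*+2)/2.
\end{equation}
Let $\bbS_\vartheta:=\{z\ne0:|\arg z|<\vartheta\}$. Our main result is the following.

\begin{Th}\label{th:main}
Let $1\le p\le\infty$, $m,N\in\Z_{\ge0}$, $0\le n\le N^*$, and $\AH=\AH^{m,p}_{n,N}(\bs)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $S(t)\AH\subseteq\AH$ for some $t>0$;
\item[(ii)] $\bs$ is admissible;
\item[(iii)] $\{S(t)\}_{t\ge0}$ is a strongly continuous semigroup on $\AH$, analytic of angle $\pi/2$.
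\end{enumerate}
If they hold, then for every $\epsilon\in(0,\pi/2)$, uniformly in $z\in\bbS_{\pi/2-\epsilon}$,
\begin{equation}\label{eq:main}
\|S(z)\|_{\mathcal L(\AH)}\asymp(1+|z|)^{\frac{\sigma-\min(n,d)}2}\big(\log(2+|z|)\big)^\beta,
\end{equation}
where
\[
\beta=\begin{cases}
1/p&\hbox{if $n<d$ and $\sigma-n\in2\Z$,}\\
1&\hbox{if $n=d$,}\\
0&\hbox{otherwise.}
\end{cases}
\]
The generator is $\Lap$ with domain $D=\{v\in\AH:\Lap v\in\AH\}$. If $1<p<\infty$ and $\bs$ is standard, then $D=\{v:\partial^\alpha v\in\AH\hbox{ for }|\alpha|\le2\}$.
\end{Th}

\begin{Rem}
On $\AH^{m,p}_N$ the exact exponent $\sigma/2$ is smaller than the exponent $\mu$ in \eqref{eq:old} by more than $(N+1)/2$. For example, when $d=p=2$ and $N=1$, the norm has order $t\sqrt{\log t}$, while \eqref{eq:old} gives $t^{5/2}$.
\end{Rem}

\begin{Rem}
For $m\ge2$ the smallest admissible sequence is $s_k=m+2[(N^*-k)/2]$, which saves one or two derivatives on every coefficient. The case $p=\infty$, $m=n=0$ concerns \eqref{eq:expansion} literally: the flow preserves the continuous functions with such an expansion and $b_k\in C^{N-k}(\s^{d-1})$, and none of the integers $N-k$ can be lowered.
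\end{Rem}

We next turn to individual solutions. Constants are stationary, so we may subtract $b_0$ from $v$ if $b_0$ is constant. Define the {\em order} of $v$ to be the least integer $\kappa\in[0,\sigma)$, if there is one, such that either $b_\kappa\ne0$, or $b_\kappa=0$ and $\int x^\alpha v\,dx\ne0$ for some $|\alpha|=\kappa-d$. These integrals converge absolutely when $b_0=\dots=b_\kappa=0$ and $\kappa<\sigma$.

\begin{Th}\label{th:orbits}
Let $\bs$ be admissible and $v\in\AH$, and suppose that $b_0$ is not a nonzero constant. If $v$ has order $\kappa$, then
\[
\|S(z)v\|_\AH\asymp|z|^{(\sigma-\kappa)/2}(\log|z|)^{\beta(v)}\quad\hbox{as $z\to\infty$ in $\bbS_{\pi/2-\epsilon}$.}
\]
Here $\beta(v)=1$ if $\int_{\s^{d-1}}\theta^\alpha b_\kappa\,d\theta\ne0$ for some $|\alpha|=\kappa-d$. Failing this, $\beta(v)=1/p$ if $\sigma-\kappa=2J$ with $J\in\Z$ and $\Lap^Jh_\kappa\not\equiv0$ on $\R^d\setminus\{0\}$. In all other cases $\beta(v)=0$.

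If $v$ has no order, then $S(z)v\to0$ in $\AH$ when $\sigma\notin\Z$, and $\|S(z)v\|_\AH=O(\log|z|)$ when $\sigma\in\Z$.
\end{Th}

Thus, for $d/p\notin\Z$, every solution either converges in $\AH$ to a constant or tends to infinity at one of finitely many explicit rates.

\medskip

We apply these results to the model studied in \cite{MT},
\begin{equation}\label{eq:semilinear}
\left\{
\begin{array}{l}
u_t=\Lap u+\varphi-\psi u^3\quad\hbox{for $t>0$, $x\in\R^3$,}\\
u|_{t=0}=v,
\end{array}
\right.
\end{equation}
where all functions are real, $\varphi,\psi\in\Sz(\R^3)$, and $\psi\ge0$. Let $3<p<\infty$ and $m,N\ge1$, and put $X:=\AH^{m+2,p}_{1,N}$ and $Y:=H^{m+2,p}_N$. By \cite[Theorems 1.2 and 1.3]{MT}, each $v\in X$ gives a unique solution $u\in C([0,\infty),X)\cap C^1([0,\infty),\AH^{m,p}_{1,N})$, and $X$ contains a unique equilibrium $u_*$. Whether $u_*$ is stable in the asymptotic space, and in what sense, is left open in \cite[\S1]{MT}. The answer is as follows.

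\begin{Th}\label{th:stability}
The equilibrium $u_*$ is Lyapunov unstable in $X$ for every choice of $\varphi$ and $\psi\ge0$. More precisely, let $v\in X$ and $\sigma=N+3/p$.
\begin{enumerate}
\item[(a)] We have $\|u(t)-u_*\|_{L^\infty}\le\min\big(\|v-u_*\|_{L^\infty},\,Ct^{-1/2}\|v-u_*\|_X\big)$.
\item[(b)] If $v-u_*\notin Y$, then $\|u(t)-u_*\|_X\to\infty$. If the coefficients of $1/r$ in $v$ and $u_*$ differ, then $\|u(t)-u_*\|_X\asymp t^{(\sigma-1)/2}$ as $t\to\infty$.
\item[(c)] If $N\le2$ and $v-u_*\in Y$, then $u(t)\to u_*$ in $X$. Moreover $\sup_{t\ge0}\|u(t)-u_*\|_X\le C\|v-u_*\|_X$, with $C$ uniform for $v$ in bounded sets.
\item[(d)] If $N\ge3$ and $v-u_*\in C_c^\infty(\R^3)$ is nonnegative and nonzero, then $\|u(t)-u_*\|_X\asymp t^{(\sigma-3)/2}$ as $t\to\infty$.
\end{enumerate}
\end{Th}

\noindent In particular, $u_*$ is stable under perturbations that keep its asymptotic coefficients if and only if $N\le2$. In that case its basin of attraction is exactly $u_*+Y$.

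\medskip

Let us discuss earlier work. In \cite{MTns}, McOwen and Topalov treat asymptotic spaces with logarithmic terms and a different remainder space, for $m\ge0$ and $1<p<\infty$. They prove analyticity and identify the domain of the generator, and the last assertion of Theorem \ref{th:main} is modelled on their result. Their coefficients have the standard regularity, and their resolvent estimates are on sectors with vertex $\omega>0$, which do not detect polynomial rates. For Sobolev spaces with power weights on the half-space, almost optimal growth rates of heat semigroups were found by Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV}, and optimal ones for noncritical weights by Roodenburg \cite{Roodenburg}. Those results are counterparts of Theorem \ref{th:SonH}(a) below and involve no asymptotic part. On the line, Zakharov \cite{Zakharov} obtained large-time expansions of solutions whose data have power-like asymptotics.

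We use several known ideas. The evolution of the coefficients was computed in \cite{MT}. Expansion in moments and derivatives of the Gaussian goes back to Duoandikoetxea and Zuazua \cite{DZ}. Reading large-time behavior from weak limits of dilated data is standard, see e.g.\ \cite{CDW}. The borderline case in (A3) reflects the classical fact that $H^{1,p}$ embeds in the Besov space $B^1_{p,p}$ exactly when $p\ge2$, see \cite[Ch.~V]{Stein}.

Section \ref{sec:H} treats the remainder space. In Section \ref{sec:A} we prove the equivalence in Theorem \ref{th:main} and identify the generator. The growth rates are obtained in Section \ref{sec:growth} by cutting the data at $r=|z|^{1/2}$ and rescaling the outer part to unit time. Section \ref{sec:nonlinear} contains the proof of Theorem \ref{th:stability}, and Appendix \ref{sec:aux} collects elementary facts. Constants may depend on $d,p,m,N,\bs,\chi$ and $\epsilon$; we do not track this dependence.

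\section{The semigroup on $H^{m,p}_N$}\label{sec:H}

From now on $\epsilon\in(0,\pi/2)$ is fixed, $z\in\bbS_{\pi/2-\epsilon}$, and
\[
z=R^2\zeta,\qquad R:=|z|^{1/2},\qquad\chi_R(r):=\chi(r/R).
\]
Then $G_z=R^{-d}G_\zeta(\cdot/R)$, and the functions $G_\zeta$ form a bounded set in $\Sz$. By Lemma \ref{le:aux}(a), the operators $S(z)$ with $|z|\le4$ are uniformly bounded on $H^{m,p}_N$, and they tend strongly to the identity as $z\to0$. For large $z$ we have the following.

\begin{Th}\label{th:SonH}
Let $1\le p\le\infty$ and $m,N\in\Z_{\ge0}$.
\begin{enumerate}
\item[(a)] As $z\to\infty$, the norm of $S(z)$ on $H^{m,p}_N$ stays bounded if $\sigma<d$, has exact order $(\log|z|)^{1-1/p}$ if $\sigma=d$, and has exact order $|z|^{(\sigma-d)/2}$ if $\sigma>d$.
\item[(b)] Let $\sigma\notin\Z$ and $f\in H^{m,p}_N$. If $\int x^\alpha f\,dx=0$ whenever $|\alpha|<\sigma-d$, then $S(z)f\to0$ in $H^{m,p}_N$ as $z\to\infty$.
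\item[(c)] We have $\|S(z)f\|_{H^{m,p}_N}\le C(1+|z|)^{(\sigma-d)/2}\|f\|_{H^{m,p}_{N+d+1}}$.
\end{enumerate}
\end{Th}

The proof treats the regions $r>R$ and $r<2R$ separately.

\begin{Lem}\label{le:split}
Let $R\ge1$. If $g$ vanishes for $r<R$, then
\begin{equation}\label{eq:outer}
\|S(z)g\|_{H^{m,p}_N}\le C\|g\|_{L^p_N}.
\end{equation}
If $g\in L^1$ vanishes for $r>2R$ and $q\in\Z_{\ge0}$, then
\begin{equation}\label{eq:inner}
\Big\|S(z)g-\sum_{|\alpha|<q}\frac{(-1)^{|\alpha|}}{\alpha!}\Big(\int y^\alpha g\,dy\Big)\partial^\alpha G_z\Big\|_{H^{m,p}_N}\le C_qR^{\sigma-d-q}\int|y|^q|g|\,dy.
\end{equation}
\end{Lem}

\begin{proof}
For $|y|\ge R$ we have $\x\le\y+|x-y|\le\y(1+|x-y|/R)$. Since the $L^1$-norm of $(1+r/R)^N\partial^\alpha G_z$ is $O(R^{-|\alpha|})$, Young's inequality gives \eqref{eq:outer}. Next, Lemma \ref{le:aux}(b) gives
\begin{equation}\label{eq:G}
\|\partial^\alpha G_z(\cdot-y)\|_{H^{m,p}_N}\le C_\alpha R^{\sigma-d-|\alpha|}\quad\hbox{for }|y|\le2R.
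\end{equation}
Hence the Taylor polynomial of degree $q-1$ of the map $y\mapsto G_z(\cdot-y)\in H^{m,p}_N$ has error at most $CR^{\sigma-d-q}|y|^q$ for $|y|\le2R$. Integrating against $g(y)$ gives \eqref{eq:inner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SonH}]
We may assume $R\ge2$. Applying the lemma with $q=0$ to $\chi_Rf$ and $(1-\chi_R)f$, we get
\begin{equation}\label{eq:basic}
\|S(z)f\|_{H^{m,p}_N}\le C\big(R^{\sigma-d}\|f\|_{L^1(r<2R)}+\|f\|_{L^p_N(r>R)}\big).
\end{equation}
This implies (c), because $\|f\|_{L^1}$ and $R^{d+1}\|f\|_{L^p_N(r>R)}$ are bounded by $C\|f\|_{L^p_{N+d+1}}$.

By H\"older's inequality, $\|f\|_{L^1(r<2R)}/\|f\|_{L^p_N}$ is $O(R^{d-\sigma})$, $O((\log R)^{1-1/p})$ or $O(1)$ in the three cases of (a). This proves the upper bounds. For the lower bounds use \eqref{eq:inner} with $q=1$, together with $\|G_z\|_{L^p_N}\ge cR^{\sigma-d}$. If $\sigma>d$, take a fixed $g\in C_c^\infty$ with nonzero integral. If $\sigma=d$, take $g=(\chi-\chi_R)r^{-d}$. Its norm is $O((\log R)^{1/p})$, while $\int g\asymp\log R$ and $\int|y||g|=O(R)$.

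For (b) let $q:=\max(N^*-d+1,0)$, so that $d+q>\sigma$, and $d+|\alpha|<\sigma$ whenever $|\alpha|<q$. Lemma \ref{le:aux}(c) gives $\int_{\varrho<r<2\varrho}|f|=o(\varrho^{d-\sigma})$. Summing over dyadic $\varrho$, we obtain $\int_{r<2R}r^q|f|=o(R^{d+q-\sigma})$ and
\[
\int y^\alpha(1-\chi_R)f\,dy=-\int y^\alpha\chi_Rf\,dy=o(R^{d+|\alpha|-\sigma})\quad\hbox{for }|\alpha|<q.
\]
Also $\|\chi_Rf\|_{L^p_N}\to0$. Now (b) follows from \eqref{eq:outer}--\eqref{eq:G}.
\end{proof}

\section{The semigroup on $\AH^{m,p}_{n,N}(\bs)$}\label{sec:A}

Consider a single term $h=b(\theta)r^{-k}$ with $n\le k\le N^*$, and put $J:=[(N^*-k)/2]$. Derivatives of $h$ are always taken on $\R^d\setminus\{0\}$. If $\Lap_\theta$ is the Laplacian of the sphere, then
\begin{equation}\label{eq:Lk}
\Lap h=r^{-k-2}L_kb,\qquad L_k:=\Lap_\theta+k(k+2-d).
\end{equation}
We define
\begin{equation}\label{eq:PF}
P_zh:=\sum_{j=0}^J\frac{z^j}{j!}\Lap^jh,\qquad F_zh:=S(z)(\chi h)-\chi P_zh.
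\end{equation}

\begin{Prop}\label{pr:sufficient}
If $\bs$ is admissible, then (iii) of Theorem \ref{th:main} holds. Moreover, $F_zh\in H^{m,p}_N$ for all $z$, and
\begin{equation}\label{eq:F}
\|F_zh\|_{H^{m,p}_N}\le C\|b\|_{H^{s_k,p}}\quad\hbox{for }|z|\le4.
\end{equation}
\end{Prop}

We obtain this by averaging an estimate for symmetric translations.

\begin{Lem}\label{le:E}
Let $\bs$ be admissible and $b\in H^{s_k,p}(\s^{d-1})$. Then
\[
E_yh:=\frac{(\chi h)(\cdot+y)+(\chi h)(\cdot-y)}2-\chi\sum_{j=0}^J\frac{(y\cdot\nabla)^{2j}h}{(2j)!}
\]
is a continuous function of $y\in\R^d$ with values in $H^{m,p}_N$, and
\begin{equation}\label{eq:E}
\|E_yh\|_{H^{m,p}_N}\le C\y^{2\sigma+2}\|b\|_{H^{s_k,p}}.
\end{equation}
\end{Lem}

\begin{proof}
Note that $k+2J+2\ge N^*+1>\sigma$. If $b$ is smooth, Taylor's formula shows that $E_yh$ and its $x$-derivatives are $O(\x^{-N^*-1})$, locally uniformly in $y$. So $E_yh$ lies in $H^{m,p}_N$ and is continuous in $y$. By density it suffices to prove \eqref{eq:E} for smooth $b$. Write $s=s_k$ and assume $\|b\|_{H^{s,p}}=1$. By (A1) and (A2), $s\ge m+2J$.

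Let $\nu_0$ be the least integer with $2^{\nu_0}\ge4\y$. On the ball $r<2^{\nu_0}$ we estimate the terms of $E_yh$ separately. They involve at most $m+2J$ derivatives of $b$ and contribute $O(\y^{\sigma+2J})$ to the norm.

For the exterior, let $H:=\eta h$, where $\eta\in C_c^\infty(\R^d\setminus\{0\})$ equals $1$ for $1/2\le r\le3$. Then $\|H\|_{H^{s,p}}\le C$. Define
\[
T_yg:=\frac{g(\cdot+y)+g(\cdot-y)}2-\sum_{j=0}^J\frac{(y\cdot\nabla)^{2j}g}{(2j)!}.
\]
On the annulus $A_\nu:=\{2^\nu\le r<2^{\nu+1}\}$, $\nu\ge\nu_0$, all the cut-offs in $E_yh$ equal $1$. Homogeneity therefore gives, for $|\alpha|\le m$,
\begin{equation}\label{eq:annulus}
\|\partial^\alpha E_yh\|_{L^p_N(A_\nu)}\le C\,2^{\nu(\sigma-k-|\alpha|)}\|T_{2^{-\nu}y}\partial^\alpha H\|_{L^p}.
\end{equation}
Taylor's formula with integral remainder gives $\|T_yg\|_{L^p}\le C|y|^l\|g\|_{H^{l,p}}$ for $l=2J,\,2J+1,\,2J+2$. Indeed, the odd terms cancel, and for $l=2J$ the term $j=J$ is estimated separately. We choose $l=\min(s-|\alpha|,2J+2)$. The right side of \eqref{eq:annulus} is then at most
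\[
C\y^{2J+2}\,2^{-\nu\gamma},\qquad\gamma:=\min(s+k-\sigma,\ N^*+1-\sigma).
\]
If $s>\sigma-k$, then $\gamma>0$ and we sum over $\nu$. If $s=\sigma-k$ and $p=\infty$, then $\gamma=0$ and we take the supremum.

By (A3), the remaining case is $2\le p<\infty$, $m=0$, $s=\sigma-k=2J+1$. Here Taylor's formula reads
\[
2^{\nu s}T_{2^{-\nu}y}H=W_\nu\big((y\cdot\nabla)^sH\big),\qquad W_\nu g:=\int_{-1}^1\omega(\tau)\,g(\cdot+2^{-\nu}\tau y)\,d\tau,
\]
with $\omega(\tau):={\rm sgn}(\tau)(1-|\tau|)^{s-1}/(2(s-1)!)$ on $[-1,1]$ and $\omega:=0$ elsewhere. Since $\omega$ is odd and of bounded variation, $|\widehat\omega(a)|\le C\min(|a|,|a|^{-1})$. Hence $\sum_\nu|\widehat\omega(2^{-\nu}a)|^2$ is bounded in $a\in\R$. By Plancherel's theorem, the map $g\mapsto(W_\nu g)_{\nu\in\Z}$ is bounded from $L^2(\R^d)$ to $L^2(\Z\times\R^d)$, uniformly in $y$. The same is clear for $L^\infty$. The Riesz--Thorin theorem now gives
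\[
\sum_\nu2^{\nu sp}\|T_{2^{-\nu}y}H\|_{L^p}^p\le C|y|^{sp}.
\]
Together with \eqref{eq:annulus}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sufficient}]
Let $K\in\Sz$ be radial, and define numbers $c_j(K)$ by $\int K(y)(y\cdot\xi)^{2j}\,dy=(2j)!\,c_j(K)|\xi|^{2j}$. Then
\begin{equation}\label{eq:K}
K*(\chi h)=\chi\sum_{j=0}^Jc_j(K)\Lap^jh+\int K(y)\,E_yh\,dy.
\end{equation}
By \eqref{eq:Lk} and (A1), the coefficient of $\Lap^jh$ is bounded in $H^{s_{k+2j},p}$ by $C\|b\|_{H^{s_k,p}}$. By Lemma \ref{le:E}, the integral converges in $H^{m,p}_N$. Using Lemma \ref{le:aux}(a) for the remainder of $v$, we obtain
\begin{equation}\label{eq:conv}
\|K*v\|_\AH\le C\,\big\|\y^{2\sigma+2}K\big\|_{L^1}\,\|v\|_\AH .
\end{equation}
The map $z\mapsto G_z$ is holomorphic from ${\rm Re}\,z>0$ to $\Sz$, so $z\mapsto S(z)\in\mathcal L(\AH)$ is holomorphic there. The semigroup law holds already on $\Sz'$.

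Since $c_j(G_z)=z^j/j!$, formula \eqref{eq:K} gives $F_zh=\int G_\zeta(y)E_{Ry}h\,dy$. This proves \eqref{eq:F}. As $E_0h=0$, it also shows by dominated convergence that $F_zh\to0$ as $z\to0$. Thus $S(z)v\to v$ in $\AH$.
\end{proof}

\begin{Prop}\label{pr:generator}
Let $\bs$ be admissible. The generator of $S(t)$ on $\AH$ is $\Lap$ with domain $D=\{v\in\AH:\Lap v\in\AH\}$. If $1<p<\infty$, and $\phi\in\Sz$ is radial with $\widehat\phi=1$ near the origin, then
\begin{equation}\label{eq:D}
D=\{v\in\AH:v-\phi*v\in H^{m+2,p}_N\}.
\end{equation}
If in addition $\bs$ is standard, then $D=\{v:\partial^\alpha v\in\AH\hbox{ for }|\alpha|\le2\}$.
\end{Prop}

\begin{proof}
The first assertion follows from the continuous inclusion $\AH\subseteq\Sz'$, strong continuity, and the identity $S(t)v-v=\int_0^tS(\tau)\Lap v\,d\tau$ in $\Sz'$.

We have $c_0(\phi)=1$ and $c_j(\phi)=0$ for $j\ge1$. So \eqref{eq:K} shows that $v-\phi*v\in H^{m,p}_N$ for every $v\in\AH$. Also $\phi*v\in D$ by \eqref{eq:conv}, because $(G_t*\phi-\phi)/t\to\Lap\phi$ in $\Sz$. Hence $v\in D$ if and only if $v-\phi*v$ belongs to the domain of the generator on the closed invariant subspace $H^{m,p}_N$. For $1<p<\infty$ that domain is $H^{m+2,p}_N$, by \cite[Theorem 2.1]{MT}. This proves \eqref{eq:D}.

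If $\bs$ is standard, then $s_k-1=s_{k+1}$ and $s_{N^*}-1=m$, so $\partial_j(\chi h_k)\in\AH$ for every $k$. Therefore
\[
\partial_j(\phi*v)=\sum_k\phi*\partial_j(\chi h_k)+(\partial_j\phi)*f\in\AH\quad\hbox{for all }v\in\AH .
\]
Iterating, we get $\partial^\alpha(\phi*\phi*v)\in\AH$ for $|\alpha|\le2$. If $v\in D$, then \eqref{eq:D} with $\phi*\phi$ in place of $\phi$ gives $\partial^\alpha v\in\AH$ for $|\alpha|\le2$. The converse follows from the first assertion.
\end{proof}

We now show that admissibility is necessary.

\begin{Prop}\label{pr:necessary}
If $S(t)\AH\subseteq\AH$ for some $t>0$, then $\bs$ is admissible.
\end{Prop}

\begin{proof}
By the closed graph theorem, $S(t)$ is bounded on $\AH$. For smooth $b$, Proposition \ref{pr:sufficient} with the standard sequence shows that $F_th$ is the remainder of $S(t)(\chi h)$. Hence
\begin{equation}\label{eq:apriori}
\|F_th\|_{H^{m,p}_N}\le C\|b\|_{H^{s_k,p}},
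\end{equation}
and $\|L_kb\|_{H^{s_{k+2},p}}\le C\|b\|_{H^{s_k,p}}$ if $k\le N^*-2$. We test these bounds on
\[
b^\lambda:=e^{i\lambda\theta_1},\qquad h^\lambda:=b^\lambda r^{-k},\qquad\lambda\to\infty.
\]
Since $\|b^\lambda\|_{H^{s,p}}\asymp\lambda^s$ and $\|L_kb^\lambda\|_{H^{s,p}}\asymp\lambda^{s+2}$, we obtain (A1).

Given (A1), conditions (A2) and (A3) for $k+2$ imply those for $k$. So let $k\ge N^*-1$. Then $J=0$ and $F_th=S(t)(\chi h)-\chi h$. The functions $\chi h^\lambda$ are uniformly bounded, so $S(t)(\chi h^\lambda)$ is bounded in $C^m$. On the other hand, $\|h^\lambda\|_{H^{m,p}(2<r<3)}\asymp\lambda^m$. Thus \eqref{eq:apriori} implies (A2).

To prove (A3), put $\xi(x):=\nabla(x_1/|x|)$. Then $\xi_1=(1-\theta_1^2)/r$ and $|\xi|^2=(1-\theta_1^2)/r^2$. For fixed $x\ne0$, $y\in\R^d$ and $l\in\{0,1\}$,
\[
\frac{\big(\partial_1^l(\chi h^\lambda)\big)(\lambda x+y)}{h^\lambda(\lambda x)}\longrightarrow\big(i\xi_1(x)\big)^le^{i\xi(x)\cdot y}.
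\]
The quotient is bounded by $C_x\y^{k+1}$, because $|\partial_1^l(\chi h^\lambda)|\le C\lambda^l\langle\cdot\rangle^{-k-l}$. Integrating against $G_t(y)$ and subtracting the value at $y=0$, we find
\[
\lambda^k\big|(\partial_1^lF_th^\lambda)(\lambda x)\big|\longrightarrow r^{-k}\xi_1^l\big(1-e^{-t|\xi|^2}\big).
\]
By Fatou's lemma, or its analogue for $p=\infty$, every open set $\Omega$ satisfies
\begin{equation}\label{eq:Fatou}
\liminf_{\lambda\to\infty}\lambda^{k-\sigma}\|\partial_1^lF_th^\lambda\|_{L^p_N(\lambda\Omega)}\ge\big\|r^{N-k}\xi_1^l\big(1-e^{-t|\xi|^2}\big)\big\|_{L^p(\Omega)}.
\end{equation}
With $l=0$ and $\Omega=\{1<r<2\}$, this and \eqref{eq:apriori} give $s_k\ge\sigma-k$.

Suppose that $s_k=\sigma-k$ and $p<\infty$. Then $s_k\in\{0,1\}$. If $s_k\le m$, take $l=s_k$ and $\Omega=\{r<1\}$. The left side of \eqref{eq:Fatou} is finite by \eqref{eq:apriori}. The function on the right is at least $c\,r^{-d/p}$ where $|\theta_1|<1/2$, so the right side is infinite. This contradiction shows that $s_k=1$ and $m=0$.

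It remains to exclude $p<2$ in this case. Let $\lambda_j:=2^j\lambda_0$ with $\lambda_0$ large, and
\[
b:=\sum_{j=1}^\ell\pm\lambda_j^{-1}b^{\lambda_j}
\]
with independent, uniformly distributed signs. If $p<2$, then
\[
\mathbb E\|b\|_{H^{1,p}}^p\le C\big(\mathbb E\|b\|_{H^{1,2}}^2\big)^{p/2}\le C\ell^{p/2}.
\]
By Jensen's inequality, $\mathbb E|F_th|^p\ge|\lambda_j^{-1}F_th^{\lambda_j}|^p$ pointwise for each $j$. We use this on the $j$-th of the disjoint annuli $\lambda_j<r<2\lambda_j$. Then \eqref{eq:Fatou} gives $\mathbb E\|F_th\|_{L^p_N}^p\ge c\,\ell$, which contradicts \eqref{eq:apriori} for large $\ell$.
\end{proof}

\section{Growth of the semigroup and of its orbits}\label{sec:growth}

In this section $\bs$ is admissible and $R=|z|^{1/2}\ge2$. Let $0\le\kappa\le N^*$ be an integer, and let $v$ be as in \eqref{eq:v}, with $\|v\|_\AH\le1$ and $b_k=0$ for $k<\kappa$. All $O$-terms are uniform in such $v$.

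Put $q:=\max(\kappa-d+1,0)$, so that $q+d-\kappa\ge1$. Lemma \ref{le:aux}(c) gives
\begin{equation}\label{eq:mass}
\int_{\varrho<r<2\varrho}|v|\le C\varrho^{d-\kappa}\quad(\varrho\ge1),\qquad\int_{r<2R}r^q|v|\le CR^{q+d-\kappa}.
\end{equation}
Hence the truncated moments $M_\alpha(R):=\int x^\alpha(1-\chi_R)v\,dx$ satisfy
\begin{equation}\label{eq:M1}
M_\alpha(R)=\begin{cases}
\int x^\alpha v\,dx+O(R^{d+|\alpha|-\kappa})&\hbox{if }|\alpha|<\kappa-d,\\
O(\log R)&\hbox{if }|\alpha|=\kappa-d.
\end{cases}
\end{equation}
If $\kappa<\sigma$ or $f=0$, then $x^\alpha(v-\chi h_\kappa)$ is bounded in $L^1$ for $|\alpha|=\kappa-d$. In that case
\begin{equation}\label{eq:M2}
M_\alpha(R)=(\log R)\int_{\s^{d-1}}\theta^\alpha b_\kappa\,d\theta+O(1)\quad\hbox{for }|\alpha|=\kappa-d.
\end{equation}
Finally, set
\[
Q_z:=\frac{z^J}{J!}(\chi-\chi_R)\Lap^Jh_\kappa\quad\hbox{if $\sigma-\kappa=2J$ with $J\in\Z$,}
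\]
and $Q_z:=0$ otherwise.

\begin{Prop}\label{pr:expansion}
In the norm of $\AH$,
\begin{equation}\label{eq:large-time}
S(z)v=\sum_{|\alpha|\le\kappa-d}\frac{(-1)^{|\alpha|}}{\alpha!}M_\alpha(R)\,\partial^\alpha G_z-Q_z+O(R^{\sigma-\kappa}).
\end{equation}
Moreover, $\|Q_z\|_{H^{m,p}_N}\le CR^{\sigma-\kappa}(\log R)^{1/p}$. If $\sigma-\kappa=2J$ and $\Lap^Jh_\kappa\not\equiv0$, this is the exact order of $\|Q_z\|_{H^{m,p}_N}$ as $R\to\infty$.
\end{Prop}

\begin{proof}
Since $\chi_R\chi=\chi_R$, we have
\[
v=(1-\chi_R)v+\chi_Rf+\sum_{k\ge\kappa}\chi_Rh_k.
\]
By \eqref{eq:inner} and \eqref{eq:mass}, the first term produces the sum in \eqref{eq:large-time}, with error $O(R^{\sigma-\kappa})$. By \eqref{eq:outer}, the second contributes $O(1)$.

For the other terms we use $\chi_Rh_k=R^{-k}(\chi h_k)(\cdot/R)$ and $P_zh_k=R^{-k}(P_\zeta h_k)(\cdot/R)$. The scaling of the heat kernel and \eqref{eq:PF} give the identity
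\begin{equation}\label{eq:scaling}
S(z)(\chi_Rh_k)=\chi P_zh_k+R^{-k}(F_\zeta h_k)(\cdot/R)-(\chi-\chi_R)P_zh_k.
\end{equation}
The first term on the right has zero remainder, and its norm is $O(R^{N^*-k})$. The second is $O(R^{\sigma-k})$ in $H^{m,p}_N$, by \eqref{eq:F} and Lemma \ref{le:aux}(b). For the third, the coefficient of $\Lap^jh_k$ is bounded in $H^{m,p}(\s^{d-1})$ when $k+2j\le N^*$. Hence
\[
\big\|z^j(\chi-\chi_R)\Lap^jh_k\big\|_{H^{m,p}_N}\le CR^{2j}\big\|r^{\sigma-k-2j}\big\|_{L^p((1,2R),\,dr/r)}.
\]
This is $O(R^{\sigma-k})$ if $k+2j<\sigma$, and $O(R^{\sigma-k}(\log R)^{1/p})$ if $k+2j=\sigma$. So each such term is $O(R^{\sigma-\kappa})$, except possibly the one with $k=\kappa$ and $2j=\sigma-\kappa$, which is $Q_z$. The lower bound for $Q_z$ follows by computing its $L^p_N$-norm over $2<r<R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:orbits}]
We may assume $\|v\|_\AH\le1$. Let $\kappa$ be the order of $v$. The moments of degree less than $\kappa-d$ vanish. So \eqref{eq:G}, \eqref{eq:M1} and \eqref{eq:M2} reduce \eqref{eq:large-time} to
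\begin{equation}\label{eq:reduced}
S(z)v=(\log R)\,\Pi(\partial)G_z-Q_z+O(R^{\sigma-\kappa}),
\end{equation}
where
\[
\Pi(\xi):=\sum_{|\alpha|=\kappa-d}\frac{(-\xi)^\alpha}{\alpha!}\int_{\s^{d-1}}\theta^\alpha b_\kappa\,d\theta.
\]
All the upper bounds follow.

\medskip
\noindent{\em The logarithmic lower bounds:}
If $\Pi\ne0$, then $\Pi(\partial)G_\zeta$ is a nonzero real-analytic function that depends continuously on $\zeta$. By scaling, the $L^p_N$-norm of $\Pi(\partial)G_z$ over $r>2R$ is at least $cR^{\sigma-\kappa}$. Since $Q_z$ vanishes there, \eqref{eq:reduced} gives the lower bound with $\beta(v)=1$. If $\Pi=0$, $Q_z\ne0$ and $p<\infty$, the lower bound with $\beta(v)=1/p$ follows from \eqref{eq:reduced} and Proposition \ref{pr:expansion}.

\medskip
\noindent{\em The lower bound without logarithm:}
It remains to show that $\|S(z)v\|_\AH\ge cR^{\sigma-\kappa}$ for large $R$ when $\Pi=0$. Suppose instead that $R^{\kappa-\sigma}\|S(z)v\|_\AH\to0$ along a sequence $z\to\infty$.

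The functions $v_R:=R^\kappa v(R\,\cdot)$ are bounded in $\Sz'$. Indeed, by \eqref{eq:M1} and \eqref{eq:M2},
\begin{equation}\label{eq:test}
\int v_R\,(1-\chi)x^\alpha\,dx=R^{\kappa-d-|\alpha|}M_\alpha(R)=O(1)\quad\hbox{for }|\alpha|<q.
\end{equation}
Subtract from a test function $(1-\chi)$ times its Taylor polynomial of degree $q-1$ at the origin. What remains is bounded by a Schwartz seminorm times $\min(r^q,r^{-d-1})$. By \eqref{eq:mass}, the integral of this weight against $|v_R|$ is bounded.

Passing to a subsequence, we may assume that $v_R\to v_\infty$ in $\Sz'$ and $\zeta\to\zeta_0$, with ${\rm Re}\,\zeta_0>0$. If $f_z$ is the remainder of $S(z)v$, then
\[
S(\zeta)v_R=\chi(Rr)\sum_{k\ge\kappa}R^{\kappa-k}P_\zeta h_k+R^\kappa f_z(R\,\cdot).
\]
Here $\|r^NR^\kappa f_z(R\,\cdot)\|_{L^p}\le R^{\kappa-\sigma}\|S(z)v\|_\AH\to0$. In the limit,
\[
S(\zeta_0)v_\infty=P_{\zeta_0}h_\kappa\quad\hbox{on }\R^d\setminus\{0\}.
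\]
The left side is smooth on $\R^d$. The right side is a sum of homogeneous functions of the distinct degrees $-\kappa-2j\le0$. Continuity at the origin forces the terms of negative degree to vanish and a term of degree zero to be constant. As $b_0$ is not a nonzero constant, we conclude that $h_\kappa=0$. Thus $S(\zeta_0)v_\infty=0$, and taking Fourier transforms gives $v_\infty=0$.

But $v$ has order $\kappa$ and $b_\kappa=0$, so $\int x^\alpha v\,dx\ne0$ for some $|\alpha|=\kappa-d$. For this $\alpha$ the integral in \eqref{eq:test} has a nonzero limit. This contradicts $v_\infty=0$.

\medskip
\noindent{\em Data with no order:}
If $\sigma\notin\Z$, then $v\in H^{m,p}_N$ and Theorem \ref{th:SonH}(b) applies. If $\sigma\in\Z$, use Proposition \ref{pr:expansion} and \eqref{eq:M1} with $\kappa=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
In view of Propositions \ref{pr:sufficient}--\ref{pr:necessary}, only \eqref{eq:main} remains. The flow conserves $b_n$, so testing on $\chi r^{-n}$ gives $\|S(z)\|_{\mathcal L(\AH)}\ge1$. Together with \eqref{eq:conv}, this proves \eqref{eq:main} for bounded $z$.

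For large $z$, apply Proposition \ref{pr:expansion} with $\kappa=\min(n,d)$. If $n<d$, the sum in \eqref{eq:large-time} is empty. If $n=d$, it is $O(R^{\sigma-d}\log R)$ by \eqref{eq:M1}. If $n>d$, then $\kappa=d<\sigma$ and $b_d=0$, so $Q_z=0$ and the sum is $O(R^{\sigma-d})$ by \eqref{eq:M2}. This proves the upper bound.

For the lower bound we choose $v$ as follows.
\begin{itemize}
\item If $n<d$, let $v=\chi\,b(\theta)r^{-n}$, where $b$ is a spherical harmonic of large degree. By \eqref{eq:Lk}, $\Lap^j(b\,r^{-n})\not\equiv0$ for $j\le N^*$.
\item If $n=d$, let $v=\chi r^{-d}$.
\item If $n>d$, let $v\in C_c^\infty$ have nonzero integral.
\end{itemize}
If $\kappa<\sigma$, then $v$ has order $\kappa$ and $\beta(v)=\beta$, so Theorem \ref{th:orbits} gives the result. Otherwise $n=\sigma\le d$. Then $v$ has zero remainder, so \eqref{eq:M2}, \eqref{eq:reduced} and the logarithmic lower bounds above are still valid. This settles the case $\beta>0$. If $\beta=0$, the required bound is just $\|S(z)\|_{\mathcal L(\AH)}\ge1$.
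\end{proof}

\section{Stability of the equilibrium in a semilinear heat flow}\label{sec:nonlinear}

We adopt the setting of Theorem \ref{th:stability}, so $d=3$ and $N<\sigma<N+1$. Put
\[
w:=u-u_*,\qquad w_0:=v-u_*,\qquad\rho:=\|w_0\|_X.
\]
Constants may now depend also on $\varphi$, $\psi$ and an upper bound for $\rho$.

Since $p>3$, we have $\AH^{j,p}_{1,N}\subseteq H^{j,p}$ for all $j$. By Sobolev embedding, $|w_0|\le C\rho\x^{-1}$, and $w$ is a classical solution, bounded on finite time intervals, of
\[
w_t=\Lap w-Vw,\qquad V:=\psi\,(u^2+uu_*+u_*^2)\ge0.
\]
The comparison principle gives
\begin{equation}\label{eq:comparison}
|w(t)|\le S(t)|w_0|,\qquad\hbox{and }w\ge0\hbox{ if }w_0\ge0.
\end{equation}
In particular $w$ is bounded, and $V\le C_0\psi$ for some $C_0>0$. Applying \eqref{eq:basic} in the unweighted space $L^p$ to $|w_0|$, and using Lemma \ref{le:aux}(c), we get
\begin{equation}\label{eq:Lp}
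\|w(t)\|_{L^p}\le C\rho(1+t)^{-a},\qquad a=\begin{cases}
(1-3/p)/2&\hbox{in general,}\\
N/2&\hbox{if $w_0\in Y$ and $N\le2$,}\\
(3-3/p)/2&\hbox{if $w_0\in C_c^\infty$.}
\end{cases}
\end{equation}
In the last case $C$ depends on the support of $w_0$.

\begin{Prop}\label{pr:Duhamel}
We have $w(t)-S(t)w_0\in Y$ for all $t\ge0$. With $a$ as in \eqref{eq:Lp},
\begin{equation}\label{eq:Duhamel}
\|w(t)-S(t)w_0\|_Y\le C\rho\,(1+t)^{(\sigma-3)/2}\int_0^t(1+\tau)^{-a}\,d\tau.
\end{equation}
\end{Prop}

\begin{proof}
Elliptic regularity applied to $\Lap u_*=\psi u_*^3-\varphi$ shows that $u_*\in H^{j,p}$ for all $j$. Hence
\[
g:=Vw=3\psi u_*^2\,w+3\psi u_*\,w^2+\psi\,w^3
\]
is a polynomial in $w$ with coefficients in $\Sz$, and $g\in C([0,\infty),H^{m+2,p}_{N+4})$. Moser's inequality $\|w^l\|_{H^{j,p}}\le C\|w\|_{L^\infty}^{l-1}\|w\|_{H^{j,p}}$ (see \cite[Ch.~13]{Taylor}) gives
\begin{equation}\label{eq:g}
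\|g(t)\|_{H^{j,p}_{N+4}}\le C\|w(t)\|_{H^{j,p}},\qquad0\le j\le m+2.
\end{equation}
Let $t_0:=\max(t-1,0)$ and $j<m+2$. Duhamel's formula on $[t_0,t]$ and \eqref{eq:g} yield
\[
\|w(t)\|_{H^{j+1,p}}\le\|S(t-t_0)w(t_0)\|_{H^{j+1,p}}+C\int_{t_0}^t(t-\tau)^{-1/2}\|w(\tau)\|_{H^{j,p}}\,d\tau.
\]
The first term on the right is at most $C\rho$ if $t\le1$, and at most $C\|w(t-1)\|_{H^{j,p}}$ if $t>1$. Induction on $j$, starting from \eqref{eq:Lp}, gives $\|w(t)\|_{H^{m+2,p}}\le C\rho(1+t)^{-a}$.

By \eqref{eq:g} and Theorem \ref{th:SonH}(c), the function $S(t)w_0-w(t)=\int_0^tS(t-\tau)g(\tau)\,d\tau$ lies in $Y$, with norm at most
\[
C\rho\int_0^t(1+t-\tau)^{(\sigma-3)/2}(1+\tau)^{-a}\,d\tau.
\]
On $[0,t/2]$ we have $1+t-\tau\asymp1+t$. Since $(\sigma-3)/2>-1$, the integral over $[t/2,t]$ is at most $Ct(1+t)^{(\sigma-3)/2-a}$. Both parts are bounded by the right side of \eqref{eq:Duhamel}.
\end{proof}

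\begin{proof}[Proof of Theorem \ref{th:stability}]
(a) This follows from \eqref{eq:comparison}, the bound $|w_0|\le C\rho/r$, and $\|S(t)r^{-1}\|_{L^\infty}=ct^{-1/2}$.

\medskip
(b) By Proposition \ref{pr:Duhamel} and \eqref{eq:PF}, the coefficients of $w(t)$ are polynomials in $t$. Suppose that $\|w(t_j)\|_X$ is bounded along a sequence $t_j\to\infty$. Then these polynomials are constant. Thus $w(t_j)=B+f_j$, where $B=\chi\sum_kh_k$ is the asymptotic part of $w_0$ and $f_j$ is bounded in $L^p_N$. By (a), $f_j\to-B$ uniformly. Fatou's lemma gives $\|B\|_{L^p_N}<\infty$, so $B=0$ by Lemma \ref{le:aux}(d). Hence $w_0\in Y$. This proves the first assertion of (b), and with it the instability of $u_*$.

If the coefficient of $1/r$ in $w_0$ is nonzero, then $w_0$ has order $1$, and Theorem \ref{th:orbits} gives $\|S(t)w_0\|_X\asymp t^{(\sigma-1)/2}$. The right side of \eqref{eq:Duhamel} is $O(t^{(\sigma-1)/2-a})$ with $a=(1-3/p)/2>0$. This proves the second assertion.

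\medskip
(c) Here $\sigma<3$. By Theorem \ref{th:SonH}(a) and (b), $\|S(t)w_0\|_Y$ is at most $C\rho$ and tends to zero. Take $a=N/2$ in \eqref{eq:Duhamel}. For $N=1$ the right side is at most $C\rho(1+t)^{(\sigma-2)/2}$, with $\sigma<2$. For $N=2$ it is $C\rho(1+t)^{(\sigma-3)/2}\log(1+t)$. In both cases it is at most $C\rho$ and tends to zero.

\medskip
(d) Here $\sigma>3$ and we may take $a>1$. The upper bound follows from Theorem \ref{th:SonH}(c) and \eqref{eq:Duhamel}.

For the lower bound we show that a positive part of the mass of $w$ is never absorbed. Let $\Phi:=C_0\psi*(4\pi r)^{-1}\ge0$ and $\eta:=e^{-\Phi}$. Then $0<\eta\le1$, the derivatives of $\eta$ are bounded, and
\[
\Lap\eta=\big(|\nabla\Phi|^2+C_0\psi\big)\eta\ge V\eta.
\]
Since $w(t)\in Y$ and $L^p_N\subseteq L^1$, we have $w\in C([0,\infty),H^{2,1})\cap C^1([0,\infty),L^1)$. As $w\ge0$,
\[
\frac{d}{dt}\int w\eta\,dx=\int w\,(\Lap\eta-V\eta)\,dx\ge0.
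\]
Thus $\int w(t)\,dx\ge c_0:=\int w_0\eta\,dx>0$. By \eqref{eq:comparison}, $w\le Ct^{-3/2}$. So for a small fixed $\delta>0$, the ball $r<\delta\sqrt t$ carries mass at most $c_0/2$. For large $t$, Lemma \ref{le:aux}(c) then gives
\[
c_0/2\le\int_{r>\delta\sqrt t}w(t)\,dx\le C(\delta\sqrt t)^{3-\sigma}\|w(t)\|_{L^p_N},
\]
which is the required lower bound.
\end{proof}

\appendix

\section{Auxiliary facts on weighted and asymptotic spaces}\label{sec:aux}

\begin{Lem}\label{le:aux}
Let $1\le p\le\infty$ and $f\in H^{m,p}_N$.
\begin{enumerate}
\item[(a)] The map $y\mapsto f(\cdot+y)\in H^{m,p}_N$ is continuous, and its norm at $y$ is at most $C\y^N\|f\|_{H^{m,p}_N}$. Hence $\|K*f\|_{H^{m,p}_N}\le C\|\y^NK\|_{L^1}\|f\|_{H^{m,p}_N}$ for $K\in\Sz$.
\item[(b)] For $R\ge1$ we have $\|f(\cdot/R)\|_{H^{m,p}_N}\le R^\sigma\|f\|_{H^{m,p}_N}$.
\item[(c)] For $\varrho\ge1$ we have $\int_{\varrho<r<2\varrho}|f|\le C\varrho^{d-\sigma}\|f\|_{L^p_N(r>\varrho)}$, and the last norm tends to zero as $\varrho\to\infty$.
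\item[(d)] If $b_k\in L^p(\s^{d-1})$ and $\chi\sum_{k=0}^{N^*}b_kr^{-k}\in H^{0,p}_N$, then all $b_k$ vanish.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) follows from $\langle x+y\rangle\le\sqrt2\x\y$ and the density of $C_c^\infty$. Part (b) follows from $\langle Rx\rangle\le R\x$. Part (c) follows from H\"older's inequality and density. For (d), suppose that $b_k$ is the first nonzero coefficient. Then, for large $\varrho$, the $L^p_N$-norm of the sum over $\varrho<r<2\varrho$ is at least $c\varrho^{\sigma-k}\ge c$. This contradicts (c).
\end{proof}

\end{document}
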